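# An elementary counterexample to the Poisson Dixmier–Moeglin equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Launois, León Sánchez and Moosa proved that Poisson rational ideals of complex affine Poisson algebras are Poisson primitive, but need not be locally closed in any Krull dimension d ≥ 4. Their counterexamples rest on the model theory of Manin kernels. We give an explicit counterexample on the polynomial ring in d variables and verify it by elementary commutative algebra. We also give short proofs of their positive results, including the sharpness of the bound d ≥ 4.

## 1. Introduction

Throughout, $k$ is a field of characteristic zero, and an *affine* algebra is a finitely generated commutative $k$-algebra that is a domain. A Poisson prime ideal $P$ of an affine Poisson algebra $A$ is

- *rational* if the Poisson centre of $\operatorname{Frac}(A/P)$ is algebraic over $k$;
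- *primitive* if it is the largest Poisson ideal contained in some maximal ideal;
- *locally closed* if it is not the intersection of the Poisson primes strictly containing it.

Brown and Gordon [3, Question 3.2] asked whether these conditions are equivalent over $\mathbb C$. The following theorems give the answer.

**Theorem A.** *For every $d\ge4$, the polynomial ring in $d$ variables over $k$ has a Poisson bracket for which the Poisson centre of the fraction field is $k$ and the nonzero Poisson primes have zero intersection. Thus $(0)$ is rational but not locally closed.*

**Theorem B.** *Let $P$ be a Poisson prime of an affine Poisson algebra $A$.*

1. *Locally closed implies primitive, and primitive implies rational. If $k$ is uncountable, rational implies primitive.*
2. *$P$ is rational if and only if $A/P$ has finitely many Poisson primes of height one.*
3. *If $\dim A\le3$, then rational, primitive and locally closed are equivalent.*

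### Previous results

The first two implications in B(1) are in Oh [14]. The rest of Theorem B, and Theorem A with "an affine algebra of dimension $d$" in place of the polynomial ring, are due to Bell, Launois, León Sánchez and Moosa [1].

Their counterexample comes from the universal vectorial extension of a non-isotrivial simple abelian variety. A universal property supplies a derivation, and density of torsion supplies many invariant ideals. Rationality is deduced from the Hrushovski–Sokolović theory of Manin kernels in differentially closed fields.

A second construction, by León Sánchez and Moosa [12], gives a derivation in dimension six. It uses Freitag and Scanlon's work on the $j$-function, which depends on Pila's Ax–Lindemann–Weierstrass theorem. Both constructions are surveyed in [13, §4], and I know of no simpler proof in the literature.

### What is new

The main contribution is the proof of Theorem A in Section 2. We write down a derivation of a surface over a field $K$ and make two observations.

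- It has no invariant curve, by inspection of leading terms.
- It commutes with an explicit doubling map, so repeatedly halving one invariant point gives infinitely many.

The first observation gives rationality, and it also forces the points in the second to be dense. The proof uses no model theory, algebraic groups or analysis. The underlying geometry is the elliptic case of [1]. To my knowledge, the elementary verification and the explicit bracket on a polynomial ring are new.

Section 3 proves Theorem B independently, by adapting classical ideas credited there. No result of [1] is used.

### A standard lemma

Given a set $\Delta$ of derivations of a ring, call an ideal *stable* if $\Delta$ preserves it, and an element *constant* if $\Delta$ kills it. The *core* of an ideal is the largest stable ideal it contains.

**Lemma 1** (see [4, §3.3]). *In a commutative $\mathbb Q$-algebra, the core of a prime ideal is prime, and the primes minimal over a stable ideal are stable.*

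*Proof.* For a single derivation $\delta$ of $A$, the core of a prime $P$ is the kernel of the ring homomorphism
$$A\to (A/P)[[T]],\qquad a\mapsto\sum_n \delta^n(a)\,T^n/n!,$$
so it is prime. Hence a prime minimal over a stable ideal equals its $\delta$-core for each $\delta\in\Delta$, and is stable. Finally, any prime $P$ contains a prime minimal over the $\Delta$-core of $P$. That prime is stable, so it equals the core. ∎

## 2. Proof of Theorem A

### 2.1. The derivation

Let $r=d-4$ and $R=k[x,y,z,w_1,\dots,w_r]$. The $w_i$ serve only to raise the dimension. Put
$$t=\tfrac12(y^2-x^3+3x),\qquad f(T)=T^3-3T+2t,$$
so that $y^2=f(x)$. Define a $k$-derivation of $R$ by
$$
\begin{aligned}
\delta x&=2yz+2x^2+2tx-4,\\
\delta y&=3(x^2-1)z+3(x+t)y,\\
\delta z&=(t-x)z-y,\\
\delta w_i&=t^{i+1}w_i .
\end{aligned}\tag{1}
$$
Then
$$
\begin{aligned}
\delta t&=y\,\delta y-\tfrac32(x^2-1)\,\delta x\\
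&=3(x+t)(x^3-3x+2t)-3(x^2-1)(x^2+tx-2)\\
&=6(t^2-1).
\end{aligned}
$$
So $\delta$ preserves the field $K=k(t,w_1,\dots,w_r)$ and the ring
$$S=K[x,y,z]/(y^2-f(x)).$$
This ring is the localization of $R$ at the nonzero elements of $k[t,w_1,\dots,w_r]$. It is therefore a unique factorization domain, and its Krull dimension is two.

### 2.2. There is no invariant curve

**Lemma 2.** *If $0\ne g\in S$ and $g$ divides $\delta g$, then $g\in K$.*

*Proof.* Filter $S$ by giving $x,y,z$ the weights $2,3,1$ and $K$ the weight $0$. The monomials $x^iy^jz^l$ with $j\in\{0,1\}$ form a $K$-basis of $S$, and the associated graded ring is the domain
$$K[x,y,z]/(y^2-x^3)=K[s^2,s^3,z]\subset K[s,z],\qquad x=s^2,\quad y=s^3.$$
By (1), $\delta$ raises weights by at most $2$. It induces a $K$-linear derivation of degree $2$ of the graded ring, given by
$$x\mapsto 2yz+2x^2,\qquad y\mapsto 3x^2z+3xy,\qquad z\mapsto -xz-y .$$
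This is the restriction of $s^2N$, where
$$N=(s+z)(\partial_s-\partial_z).$$
The derivation $N$ is locally nilpotent, since $Ns=s+z$ and $N(s+z)=0$.

Write $\delta g=\lambda g$, and let $G$ be the leading form of $g$, of weight $n$. Since the graded ring is a domain, $\lambda$ has weight at most $2$. The terms of weight $n+2$ give
$$s^2\,NG=(\alpha s^2+\beta z^2)\,G\qquad\text{for some }\alpha,\beta\in K.$$
Comparing degrees in $z$ gives $\beta=0$. Then $NG=\alpha G$, and local nilpotence gives $\alpha=0$. Hence $G=c(s+z)^n$ with $c\in K^\times$.

If $n\ge1$, then $G$ contains the term $cn\,sz^{n-1}$, which cannot occur in an element of $K[s^2,s^3,z]$. So $n=0$. ∎

**Corollary 3.** *(a) Every nonzero stable prime of $S$ is maximal. (b) The field of constants of $\operatorname{Frac}S=\operatorname{Frac}R$ is $k$.*

*Proof.* (a) A nonzero nonmaximal prime has height one, so it is principal. By Lemma 2 it is not stable.

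(b) Let $g/h$ be a nonzero constant, with $g,h\in S$ coprime. From $h\,\delta g=g\,\delta h$ we get $g\mid\delta g$ and $h\mid\delta h$. Hence $g/h\in K$. If $r=0$ we are done, since $\delta=6(t^2-1)\,d/dt$ on $k(t)$.

For general $r$, rewrite the constant as $g/h$ with $g,h$ coprime in $k(t)[w_1,\dots,w_r]$. As before, $\delta g=\lambda g$ and $\delta h=\lambda h$ for some $\lambda$ in this ring. Now $\delta$ multiplies each term $c(t)w^\alpha$ by an element of $k(t)$. So $\lambda\in k(t)$, and every term $\tau$ of $g$ or $h$ satisfies $\delta\tau=\lambda\tau$. The ratio $c(t)w^\gamma$ of any two such terms is thus a constant, which means that
$$6(t^2-1)\,c'/c=-\sum_{i=1}^r\gamma_i\,t^{i+1}.$$
The left side is a rational function whose numerator has degree at most one more than its denominator. So $\gamma=0$ and $c\in k$. Hence $g/h\in k$. ∎

### 2.3. Doubling

In $S[1/y]$ put
$$m=\frac{3(x^2-1)}{2y},\qquad X=m^2-2x,\qquad Y=m(x-X)-y,\qquad Z=2z+m.$$
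The monic cubic $f(T)-\bigl(y+m(T-x)\bigr)^2$ has a double root at $T=x$, and its roots sum to $m^2$. Its third root is therefore $X$, which says that $Y^2=f(X)$. So there is a $K$-algebra homomorphism
$$\varphi:S\to S[1/y],\qquad (x,y,z)\mapsto(X,Y,Z).$$

A *point* will mean a solution $(x,y,z)$ of $y^2=f(x)$ in an algebraic closure $\overline K$. The *double* of a point $p$ with $y(p)\neq0$ is $(X(p),Y(p),Z(p))$.

**Lemma 4.** *(a) Every point is the double of a point with $y\ne0$. In particular, $\varphi$ is injective. (b) $\delta\varphi=\varphi\delta$.*

*Proof.* (a) Let $(x_0,y_0,z_0)$ be a point, and let $x_1$ be a root of the monic quartic
$$9(T^2-1)^2-4(2T+x_0)f(T).$$
If $f(x_1)=0$, then $x_1=\pm1$. But $f(\pm1)=2(t\mp1)\neq0$, so $f(x_1)\ne0$.

Choose $y_1$ with $y_1^2=f(x_1)$. The quartic equation says that $X(x_1,y_1)=x_0$, and hence $Y(x_1,y_1)=\pm y_0$. Changing the sign of $y_1$ changes the sign of $Y$, so we may assume $Y(x_1,y_1)=y_0$. Finally take $z_1=\frac12\bigl(z_0-m(x_1,y_1)\bigr)$.

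It follows that an element of $\ker\varphi$ vanishes at every point, so it is zero by the Nullstellensatz.

(b) We use the relation $2my=3(x^2-1)$ and the identity
$$2(x^3+tx^2-2x)=y^2+(x^2-1)(x+2t).$$
With these, (1) gives
$$\frac{\delta y}{y}=2mz+3(x+t),\qquad \frac{3x\,\delta x}{y}=6xz+3y+2m(x+2t).$$
Therefore
$$\delta m=\frac{3x\,\delta x-m\,\delta y}{y}=(6x-2m^2)z+(t-x)m+3y.$$
It follows that
$$\delta Z=2\,\delta z+\delta m=2(t-X)z+(t-x)m+y=(t-X)Z-Y=\varphi(\delta z).$$
Next, using $Y=3mx-m^3-y$, we find
$$
\begin{aligned}
\delta X=2m\,\delta m-2\,\delta x&=4Yz+2tX-2xm^2+6my-4x^2+8,\\
\varphi(\delta x)=2YZ+2X^2+2tX-4&=4Yz+2tX-2xm^2-2my+8x^2-4 .
\end{aligned}
$$
The difference is $8my-12(x^2-1)=0$.

Thus $\delta\varphi$ and $\varphi\delta$ agree on $K$, $x$ and $z$, and so on $K[x,z]$. Their agreement on $y^2=f(x)$ reads $2Y\,\delta Y=2Y\varphi(\delta y)$. Since $Y\ne0$ by (a), they also agree on $y$, and hence on $S$. ∎

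### 2.4. The invariant points are dense

**Proposition 5.** *The nonzero stable primes of $R$ have zero intersection.*

*Proof.* Let $p_0=(e,0,0)$, where $e\in\overline K$ is a root of $f$. By Lemma 4(a), choose points $p_1,p_2,\dots$ with $y\neq0$ such that $p_n$ is the double of $p_{n+1}$. Let $Q_n\subset S$ be the maximal ideal of elements vanishing at $p_n$.

*The $Q_n$ are distinct.* We have $Q_n=\varphi^{-1}(Q_{n+1}S[1/y])$. So $Q_i=Q_j$ with $i<j$ would give $Q_0=Q_{j-i}$. But $y\in Q_0$ and $y\notin Q_{j-i}$.

*The $Q_n$ are stable.* By (1), $Q_0$ contains the nonzero stable ideal $(y,z)$. If $Q_n$ contains a nonzero stable ideal $I$, then $Q_{n+1}$ contains $S\cap\varphi(I)S[1/y]$, which is nonzero and stable by Lemma 4. So every $Q_n$ has nonzero core. That core is prime by Lemma 1 and maximal by Corollary 3(a), so it equals $Q_n$.

Suppose the stable ideal $J=\bigcap_n Q_n$ is nonzero. Its finitely many minimal primes are stable by Lemma 1, and hence maximal. Then only finitely many primes contain $J$, a contradiction.

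So $J=0$, and the ideals $Q_n\cap R$ are nonzero stable primes of $R$ with zero intersection. ∎

### 2.5. The bracket

We finish with the usual passage from a derivation to a Poisson bracket, as in [9] and [1, §5]. Let $A=R[v]$, a polynomial ring in $d$ variables. Set $\delta v=0$ and
$$\{g,h\}=\delta g\cdot\partial_vh-\partial_vg\cdot\delta h .$$
This is an alternating biderivation, so it suffices to check the Jacobi identity on triples of distinct variables. There every term vanishes, because $\{R,R\}=0$ and $\{R,v\}\subseteq R$.

If $c\in\operatorname{Frac}A$ is Poisson central, then
$$0=\{t,c\}=6(t^2-1)\,\partial_vc,\qquad 0=\{c,v\}=\delta c .$$
So $c$ is a constant of $\operatorname{Frac}R$, and $c\in k$ by Corollary 3(b).

For each nonzero stable prime $Q$ of $R$, the ideal $Q[v]$ is a nonzero Poisson prime of $A$. These ideals have zero intersection by Proposition 5. This proves Theorem A. ∎

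**Remark** (origin of the formulas; not used in the proof). The pair $(X,Y)$ is duplication on the elliptic curve $y^2=f(x)$. The formula $Z=2z+m$ is the duplication law of the Weierstrass $\zeta$-function, and $z$ is a fibre coordinate on the universal vectorial extension. The derivation is modelled on the classical formulas for differentiating elliptic functions with respect to their periods [6], which also underlie Picard's solutions of the sixth Painlevé equation. The pattern "no invariant curves but infinitely many invariant points" is familiar from Jordan's work on Hénon automorphisms; see [13, §7].

## 3. Proof of Theorem B

Let $A$ be an affine algebra with a finite set $\Delta$ of $k$-derivations. Put $F=\operatorname{Frac}A$, and let $C\subseteq F$ be the field of constants. If $C$ is algebraic over $k$, then $[C:k]<\infty$, because $F/k$ is finitely generated.

Both propositions below rest on one standard observation.

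**Lemma 6.** *A nonzero $F$-subspace of $F^n$ that is preserved by $\Delta$, acting coordinatewise, contains a nonzero vector of $C^n$.*

*Proof.* Take a nonzero vector $c$ of minimal support in the subspace, scaled so that one entry is $1$. For $\delta\in\Delta$, the vector $\delta c$ has smaller support, so it is zero. ∎

### 3.1. Primitivity

The next proof is a Wronskian argument of a kind familiar for algebraic foliations; compare [15] and [2].

**Proposition 7.** *If $k$ is uncountable and $C$ is algebraic over $k$, then some maximal ideal of $A$ has zero core.*

*Proof.* We may assume $C=k$. Indeed, the affine $C$-algebra $CA\subseteq F$ is finite over $A$, and stable ideals of $A$ generate stable ideals of $CA$. So a maximal ideal of $CA$ with zero core contracts to such an ideal of $A$.

Let $a_1,a_2,\dots$ be a $k$-basis of $A$, and let $\Theta$ be the set of all compositions of elements of $\Delta$, including the identity. For each $n$, the space
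$$\Bigl\{c\in F^n:\ \sum_{j=1}^n c_j\,\theta(a_j)=0\ \text{ for all }\theta\in\Theta\Bigr\}$$
is preserved by $\Delta$ and contains no nonzero vector of $k^n$. By Lemma 6 it is zero. So there are $\theta_1,\dots,\theta_n\in\Theta$, depending on $n$, with
$$W_n=\det\bigl(\theta_i(a_j)\bigr)_{i,j\le n}\neq0.$$

The ring $A[1/W_1,1/W_2,\dots]$ has countable dimension over $k$, whereas $k(T)$ has uncountable dimension. Its quotient by any maximal ideal is therefore algebraic over $k$. Contracting such an ideal gives a maximal ideal $\mathfrak m$ of $A$ containing no $W_n$.

Suppose $a=\sum_{j\le n}c_ja_j$, with $c_j\in k$, lies in the core of $\mathfrak m$. Then $\sum_jc_j\theta_i(a_j)\in\mathfrak m$ for all $i$. Since $W_n\notin\mathfrak m$, all $c_j$ vanish. ∎

### 3.2. Primes of height one

The next statement is Theorem 6.1 of [1] when $k=\mathbb C$. It is proved there using Bézout estimates and the Mordell–Weil–Néron–Severi theorem. Freitag and Moosa [5] reproved it with the logarithmic forms of Jouanolou [10], Hrushovski and Ghys [7]. We use the same forms, but a Lie derivative replaces their exterior algebra.

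This is the only place where we need two general theorems of algebraic geometry:

- A smooth affine $k$-variety is a dense open subset of a smooth projective one (Hironaka).
- Coherent sheaves on a projective $k$-variety have finite-dimensional cohomology (Serre).

**Proposition 8.** *If $C$ is algebraic over $k$, then $A$ has finitely many stable primes of height one.*

*Proof.* Embed the smooth locus $U$ of $\operatorname{Spec}A$ as a dense open subset of a smooth projective variety $M$. Suppose there are infinitely many stable primes of height one. All but finitely many lie in $U$, so they define distinct prime divisors $D_1,D_2,\dots$ on $M$. Write $h_i$ for a local equation of $D_i$.

Choose an effective divisor $E$, supported outside $U$ and with local equation $e$, such that $e\delta$ is a regular vector field for each $\delta\in\Delta$. By stability, $e\,\delta h_i$ vanishes on $D_i$. Hence $e\,\delta h_i/h_i$ is regular.

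Let $V$ be the $k$-space of rational $1$-forms $\omega\in\Omega_{F/k}$ for which there is a finitely supported sequence $(c_i)$ in $k$ such that
$$\omega-\sum_i c_i\,dh_i/h_i$$
is regular near each point of $M$. For any such sequence, the local forms $\sum c_i\,dh_i/h_i$ differ on overlaps by regular forms. They define a class in $H^1(M,\Omega^1_M)$, linear in $(c_i)$, and a form $\omega$ exists whenever this class vanishes. That cohomology group is finite-dimensional, and the poles of $\omega$ determine $(c_i)$. So $\dim_kV=\infty$.

For $\delta\in\Delta$, consider the Lie derivative on $\Omega_{F/k}$. It satisfies
$$L_\delta(a\,db)=\delta a\,db+a\,d(\delta b),\qquad L_\delta(dh_i/h_i)=d(\delta h_i/h_i).$$
So $L_\delta$ maps $V$ into the finite-dimensional space $H^0(M,\Omega^1_M(2E))$. Therefore
$$H=\{\omega\in\Omega_{F/k}: L_\delta\omega=0\text{ for all }\delta\in\Delta\}$$
is infinite-dimensional over $k$.

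On the other hand, take $\omega_1,\dots,\omega_n\in H$ with $n>\dim M=\dim_F\Omega_{F/k}$. Their $F$-linear relations form a nonzero subspace of $F^n$, and applying $L_\delta$ shows that $\Delta$ preserves it. By Lemma 6 the $\omega_j$ are linearly dependent over $C$. Hence $\dim_kH\le[C:k]\dim M$, a contradiction. ∎

### 3.3. Conclusion

Replace $A$ by $A/P$, so that $P=(0)$. Let $\Delta$ consist of the derivations $\{-,x_i\}$, where the $x_i$ form a finite generating set of $A$. The stable ideals are then the Poisson ideals, and $C$ is the Poisson centre of $F$.

*Proof of B(1).* If $(0)$ is locally closed, choose $g\ne0$ lying in every nonzero Poisson prime, and a maximal ideal not containing $g$. Its core is a Poisson prime by Lemma 1, so it is zero.

Suppose a maximal ideal $\mathfrak m$ has zero core. For $c\in C$, the ideal $\{a\in A:ac\in A\}$ is nonzero and stable, so it is not contained in $\mathfrak m$. Thus $C\subseteq A_{\mathfrak m}$, and the field $C$ embeds in the finite extension $A/\mathfrak m$ of $k$.

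The last assertion is Proposition 7.

*Proof of B(2).* One direction is Proposition 8. Conversely, let $c=a/b\in C$ be transcendental over $k$, with $a,b\in A$. The map $c:\operatorname{Spec}A[1/b]\to\mathbb A^1$ is dominant, so $c-\lambda$ is a nonunit of $A[1/b]$ for infinitely many $\lambda\in k$. A prime minimal over $(c-\lambda)$ has height one by Krull's principal ideal theorem, and is stable by Lemma 1. Distinct $\lambda$ give distinct primes, which contract to distinct Poisson primes of height one in $A$.

*Proof of B(3).* By (1), it suffices to show that if $(0)$ is rational then it is locally closed. If the bracket is zero, then $F=C$, so $A$ is a field and we are done. Otherwise choose $a,b$ with $\{a,b\}\neq0$.

If $Q$ is a Poisson prime of height at least two, then $\operatorname{Frac}(A/Q)$ has transcendence degree at most one over $k$. Every alternating $k$-biderivation of such a field vanishes, so $\{a,b\}\in Q$. By (2), only finitely many nonzero Poisson primes remain. Multiplying $\{a,b\}$ by a nonzero element of each gives a nonzero element of all nonzero Poisson primes. ∎

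**Remark** (the noncommutative consequence). Take $k=\mathbb C$ and $(R,\delta)$ as in (1). The argument of [1, §9] now gives an explicit counterexample to the classical Dixmier–Moeglin equivalence. The Ore extension $R[\xi;\delta]$ is a noetherian domain of Gelfand–Kirillov dimension $\dim R+1=d$ [11, Proposition 3.5]. The primes of Proposition 5 generate nonzero primes of $R[\xi;\delta]$ with zero intersection. By Corollary 3 and Proposition 7, $R$ has a maximal ideal with zero core. For a nonzero derivation of a complex affine algebra, this implies that $R[\xi;\delta]$ is primitive [8, Corollary 3.2]. So $(0)$ is primitive but not locally closed.
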